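\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\capa}{cap}

\title{Sharp closed-form boundaries for time-uniform confidence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for any nondecreasing $\ell\ge1/2$, a scalar sub-gamma process crosses the curve $\sqrt{2v\ell(v)}+c\ell(v)$ after intrinsic time $m$ with probability at most
$e^{-\ell(m)}+\frac1{2\sqrt\pi}\int_m^\infty\sqrt{\ell}\,e^{-\ell}\,dv/v$.
This removes the inflation of the fixed-time Bernstein constants in the stitched boundary of Howard, Ramdas, McAuliffe and Sekhon. Both coefficients are optimal. A slightly refined version of the bound is always within a universal factor of the worst-case crossing probability, and it is asymptotically exact for each fixed shape of boundary as the error level vanishes. For an arbitrary sub-gamma boundary, we determine the worst-case crossing probability up to universal constants. For general sub-$\psi$ processes, we show that mixture boundaries dominate all others, and that they are all unimprovable if and only if $\psi^{-1}$ is a Bernstein function. This condition holds in the Gaussian, Bernoulli, Poisson, exponential and gamma cases.
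\end{abstract}

\section{Introduction}

An experimenter who may look at the data after every observation needs intervals that cover the estimand at all times simultaneously. Such a \emph{confidence sequence} is usually obtained from a \emph{uniform boundary}: a curve $u$ such that a centered sum $S_t$ is unlikely ever to reach $u(V_t)$, where $V_t$ measures accumulated variance. The standard closed-form construction is the stitched boundary of \citet[Theorem 1]{HRMS}, whom we cite as HRMS. It takes a union bound over geometric epochs, and it pays for this with constants strictly larger than those of the fixed-time Bernstein inequality.

This paper determines what a closed-form boundary really has to pay. For example, for i.i.d.\ 1-sub-Gaussian observations with sample mean $\bar X_t$, Theorem~\ref{th:main} gives the 95\% confidence sequence
\begin{equation}\label{eq:intro}
\bar X_t\pm1.7\sqrt{\frac{\log\log(et)+3.27}{t}} .
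\end{equation}
At every $t$ this is narrower than the polynomial stitched interval of HRMS with the same leading constant. It is also narrower than their numerically computed inverted stitching interval, which has $3.46$ in place of $3.27$ and holds only up to time $10^{20}$. More generally, our results have the following features.
\begin{enumerate}
\item[(Q1)] \textbf{Fixed-time constants}: the boundary is the Bernstein bound $\sqrt{2v\ell}+c\ell$ itself, with a level $\ell$ that grows over time.
\item[(Q2)] \textbf{Matching lower bounds}: the nominal error probability is correct up to a universal factor, and up to a factor $1+o(1)$ at small error levels.
\item[(Q3)] \textbf{No smoothness}: the sharp bound requires only that $\ell$ be nondecreasing. Up to constants, we treat every boundary.
\end{enumerate}

\subsection{Related work}

For Brownian motion, the Kolmogorov--Erd\H{o}s test \citep{Erdos} says that $\sqrt{2v\ell(v)}$, with $\ell$ nondecreasing, is eventually an upper bound exactly when $\int^\infty\sqrt\ell e^{-\ell}dv/v<\infty$. The constant $1/(2\sqrt\pi)$ arises there from the tangent approximation to the first-passage density \citep{Strassen,Lerche}. \citet{Sasai} extend the test to self-normalized martingales. \citet{Bals26} derives the resulting $\frac32\log\log\log v$ threshold, including under Bernstein conditions, from an asymptotic equalizer prior. So neither the test nor its constant is new. Our contribution is a nonasymptotic inequality with that constant for the whole sub-gamma class, together with its converse.

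The closest nonasymptotic results are the following. \citet{DR68} bound the crossing probability of i.i.d.\ sub-Gaussian sums by an integral of the same shape as ours. In the form given in Appendix G of HRMS, it is $2\sqrt{2\pi}\approx5$ times our integral. For constant $\ell$, a log-concave rate function and times $1,\dots,n$, \citet[Theorem 2]{Garivier} obtains $\sqrt e\,\lceil\frac12\sqrt\ell\log n\rceil e^{-\ell}$ per tail. The coefficient of $\sqrt\ell e^{-\ell}\log n$ there is $0.82$, or $0.58$ with his sub-Gaussian refinement, against our $0.28$. \citet{Shin} and \citet{Whitehouse} extend stitching to general $\psi$, and both inflate $\ell$ by a factor greater than one. The leading constant $\sqrt2$ is attained in particular settings by \citet{Bals14}, \citet{OJ} and \citet{RM}. \citet{Duchi} give lower bounds on the rate, and \citet{Mathis} compute exact Brownian quantiles over finite horizons for use in asymptotic inference.

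Our upper bounds use the method of mixtures \citep{RS}, with a mixing density suggested by Laplace's approximation. The new step is a pair of endpoint corrections that turn the approximation into an exact inequality. \citet{Larsson} characterize the e-variables for a single sub-$\psi$ observation in terms of mixtures. Theorem~\ref{th:mix}(a) is a counterpart of their result for boundaries and random $V_t$. Unimprovability of mixture boundaries is known in the sub-Gaussian case (\citealp{RS}; HRMS, Proposition 4). HRMS also assert it, without proof, for the gamma-exponential mixture.

\subsection{Outline}

Section~\ref{sec:prelim} expresses the worst-case crossing probability as the value of a linear program. Section~\ref{sec:main} gives the closed-form boundary (Theorem~\ref{th:main}), its converse (Theorem~\ref{th:lower}), a test for arbitrary boundaries (Theorem~\ref{th:wiener}) and the results on mixtures (Theorem~\ref{th:mix}). Section~\ref{sec:app} gives applications. The proofs are in Appendix~\ref{sec:proofs}.

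\section{Preliminaries: worst-case crossing probabilities}\label{sec:prelim}

Throughout, $\psi:[0,\lmax)\to[0,\infty)$ is strictly convex, twice continuously differentiable and unbounded, with $\psi(0)=\psi'(0_+)=0$. Write
\[
E_\lambda(s,v)=\exp\{\lambda s-\psi(\lambda)v\}.
\]
We use the definition of \citet{HRMS20}. Let $l_0\ge1$, and let $(S_t,V_t)_{t=0}^\infty$ be adapted, with $S_0=V_0=0$ and $V_t\ge0$. The pair is \emph{$l_0$-sub-$\psi$} if, for each $\lambda\in[0,\lmax)$, the process $E_\lambda(S_t,V_t)$ is bounded above by a supermartingale whose initial mean is at most $l_0$. Scalar problems have $l_0=1$, and $d\times d$ matrix problems have $l_0=d$. The five standard cases are
\begin{gather*}
\psi_N=\frac{\lambda^2}2,\qquad
\psi_{G,c}=\frac{\lambda^2}{2(1-c\lambda)},\qquad
\psi_{P,c}=\frac{e^{c\lambda}-1-c\lambda}{c^2},\\
\psi_{E,c}=\frac{-\log(1-c\lambda)-c\lambda}{c^2},\qquad
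\psi_{B,g,h}=\frac1{gh}\log\frac{ge^{h\lambda}+he^{-g\lambda}}{g+h},
\end{gather*}
called sub-Gaussian, sub-gamma, sub-Poisson, sub-exponential and sub-Bernoulli. Here $c\in\R$ and $g,h>0$, and $c=0$ is read as the sub-Gaussian case.

For a Borel set $R\subseteq\R\times[0,\infty)$, let $\Pc(R)$ be the supremum of $\Prob(\exists t\ge1:(S_t,V_t)\in R)$ over all $l_0$-sub-$\psi$ pairs. Put $\Pc(u)=\Pc(\{(s,v):s\ge u(v)\})$. Then $u$ is a uniform boundary with crossing probability $\alpha$ precisely when $\Pc(u)\le\alpha$.

In this notation, the stitching theorem of HRMS says that in the sub-gamma case with $c\ge0$, the curve
\begin{equation}\label{eq:stitch}
\sqrt{k_1^2v\ell(v)+k_2^2c^2\ell(v)^2}+k_2c\ell(v),\qquad
\ell(v)=\log\frac{l_0\,h(\log_\eta(v/m))}{\alpha},
\end{equation}
evaluated at $v\vee m$, has $\Pc\le\alpha$. Here $\eta>1$, the function $h$ is increasing with $\sum_{k\ge0}1/h(k)\le1$, and the constants are $k_1=(\eta^{1/4}+\eta^{-1/4})/\sqrt2>\sqrt2$ and $k_2=(\sqrt\eta+1)/2>1$.

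Write $|\mu|$ for the mass of a measure $\mu$. Call $\mu$ \emph{feasible} if $\int E_\lambda\,d\mu\le1$ for every $\lambda\in[0,\lmax)$, and let $\capa(R)$ be the supremum of $|\mu|$ over feasible measures carried by $R$. For a finite measure $F$ on $[0,\lmax)$, write $M_F=\int E_\lambda\,F(d\lambda)$.

\begin{lemma}\label{th:cap}
We have $\Pc(R)=\min\{1,l_0\capa(R)\}$. If $M_F\ge1$ on $R$, then $\capa(R)\le|F|$.
\end{lemma}

Thus every mixture gives an upper bound on $\Pc$, and every feasible measure gives a lower bound.

\section{Curved uniform boundaries}\label{sec:main}

\subsection{Closed-form boundaries without stitching}

Fix $c\ge0$ and $m>0$. For a nondecreasing function $\ell:[m,\infty)\to[\frac12,\infty]$ with $\ell(m)<\infty$, define
\begin{equation}\label{eq:uJ}
u_\ell(v)=\sqrt{2(v\vee m)\,\ell(v\vee m)}+c\,\ell(v\vee m),\qquad
J=\frac1{2\sqrt\pi}\int_m^\infty\frac{\sqrt{\ell(v)}\,e^{-\ell(v)}}{\bigl(1+c\sqrt{2\ell(v)/v}\bigr)^{1/2}}\,\frac{dv}v .
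\end{equation}
Where $\ell=\infty$, the boundary is infinite and the integrand is zero, so finite horizons are included.

\begin{theorem}[Sharp closed-form boundary]\label{th:main}
Every $l_0$-sub-gamma pair with scale $c$ satisfies
\begin{equation}\label{eq:main}
\Prob\bigl(\exists t\ge1:S_t\ge u_\ell(V_t)\bigr)\le\bar\alpha:=l_0\bigl(e^{-\ell(m)}+J\bigr)
\le l_0\left(e^{-\ell(m)}+\frac1{2\sqrt\pi}\int_m^\infty\sqrt{\ell(v)}\,e^{-\ell(v)}\frac{dv}v\right).
\end{equation}
\end{theorem}

The first term is the Chernoff bound at the single time $m$, and $J$ is the price of all later times. Replacing $m$ by $v_0\ge m$ bounds the probability of a crossing with $V_t\ge v_0$. Two choices of $\ell$ are particularly convenient.

\begin{corollary}\label{th:examples}
\begin{enumerate}
\item[(a)] If $\ell(v)=s\log\log(ev/m)+a$ with $s>1$ and $a\ge\frac12$, then
\[
\Pc(u_\ell)\le l_0e^{-a}\left(1+\frac{\sqrt{a+s/(s-1)}}{2\sqrt\pi\,(s-1)}\right).
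\]
\item[(b)] If $\ell(v)=\log x+(\frac32+\epsilon)\log\log x+a$, where $x=e+\log(v/m)$, $\epsilon>0$ and $a\ge\frac32+\epsilon$, then
\[
\Pc(u_\ell)\le l_0e^{-a}\left(\frac1e+\frac{\sqrt{a+1}}{2\sqrt\pi\,\epsilon}\right).
\]
\end{enumerate}
\end{corollary}

With $l_0=m=1$, $s=1.445$ and $a=3.27s$, the bound in (a) is less than $0.0248$. Applying it to both tails gives \eqref{eq:intro}. At one-sided level $0.025$, Table 2 of HRMS gives the stitched boundary $1.7\sqrt{v(\log\log(2.041v)+3.782)}$, which exceeds $1.7\sqrt{v(\log\log(ev)+3.44)}$ for all $v\ge1$. The boundary in (b) is asymptotic to $\sqrt{2v\log\log v}$, a rate that \eqref{eq:stitch} cannot reach for any $\eta$.

Theorem~\ref{th:main} also shows how much stitching leaves unused. For $c=0$, $l_0=1$ and fixed $\eta$ and $h$, it bounds the crossing probability of \eqref{eq:stitch} by $O(\alpha^{k_1^2/2}\sqrt{\log(1/\alpha)})$, which is $o(\alpha)$.

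The exact Chernoff form is available beyond the sub-gamma case. Let $\psi^\star$ be the Legendre transform of $\psi$.

\begin{corollary}\label{th:general}
Suppose $\psi''$ is nondecreasing, as it is for $\psi_{P,c}$ and $\psi_{E,c}$ with $c\ge0$. Then $v\,(\psi^\star)^{-1}(\ell(v)/v)$, evaluated at $v\vee m$, is a sub-$\psi$ uniform boundary whose crossing probability is at most the right-hand side of \eqref{eq:main}.
\end{corollary}

\subsection{A matching lower bound}

\begin{theorem}\label{th:lower}
There is a universal constant $C$ such that, in the setting of Theorem~\ref{th:main}, if $J<\infty$ and $1\le K\le\sqrt{2\ell(m)}$, then
\begin{equation}\label{eq:lower}
\Pc(u_\ell)\ge\min\left\{1,\ l_0\max\left(e^{-\ell(m)},\ \frac{(1-C/K)J-CKe^{-\ell(m)}}{1+J}\right)\right\}.
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] if $J=\infty$, then $\Pc(u_\ell)=1$;
\item[(b)] we always have $\Pc(u_\ell)\ge\min\{1,\bar\alpha\}/C'$, for a universal constant $C'$;
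\item[(c)] $\Pc(u_\ell)/\bar\alpha\to1$ along any sequence of problems with $\bar\alpha\to0$ and $e^{-\ell(m)}/J\to0$.
\end{enumerate}
\end{theorem}

To see what (c) covers, fix $c$, $m$, $l_0$ and a shape $\ell_0$ that is finite on some interval and has $\int\sqrt{\ell_0}e^{-\ell_0}dv/v<\infty$. Take $\ell=\ell_0+a$ with $a\to\infty$. Then $\bar\alpha\to0$, and $Je^{\ell(m)}$ grows at least as fast as $a^{1/4}$. So for every such shape, Theorem~\ref{th:main} asymptotically spends its whole error budget.

In particular, the coefficient $1/(2\sqrt\pi)$ cannot be lowered, whatever multiple of $e^{-\ell(m)}$ is allowed. Nor can the coefficient of $e^{-\ell(m)}$ be lowered: when $\ell=\infty$ on $(m,\infty)$ and $\bar\alpha\le1$, we have $\Pc(u_\ell)=\bar\alpha$. By (a), taking $\epsilon=0$ in Corollary~\ref{th:examples}(b) gives $\Pc(u_\ell)=1$ for every $a$.

\subsection{An integral test for arbitrary boundaries}

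Without monotonicity, $J$ is the wrong quantity, because it does not see a narrow dip in the boundary. The remedy is to widen each point of the boundary to its natural scale. Define
\begin{equation}\label{eq:theta}
\theta(z)=-\log z\quad\text{if }c=0,\qquad
\theta(z)=2\operatorname{arsinh}\bigl(1/\sqrt{cz}\bigr)\quad\text{if }c>0.
\end{equation}
Let $u:[0,\infty)\to(0,\infty]$ be any Borel function with $u(0)=\infty$. Where $u(v)$ is finite, define $\ell(v)$ by $u(v)=\sqrt{2v\ell(v)}+c\ell(v)$. With $\sup\emptyset=0$, set
\[
G(x)=\sup\left\{\sqrt{\frac{\ell(v)}\pi}\,e^{-\ell(v)}\ :\ u(v)<\infty,\ \ \Bigl|x-\theta\bigl(\sqrt{2\ell(v)/v}\bigr)\Bigr|<\frac1{\sqrt{2\ell(v)}}\right\},
\qquad W=\int_\R G(x)\,dx .
\]

\begin{theorem}\label{th:wiener}
There is a universal constant $C$ such that, in the sub-gamma case with any scale $c\ge0$,
\[
\min\{1,l_0W\}/C\le\Pc(u)\le\sqrt{2\pi e}\;l_0W .
\]
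\end{theorem}

\subsection{Completeness and unimprovability of mixture boundaries}

We return to general $\psi$. For a probability measure $F$, the mixture boundary at level $\alpha$ is the lower edge of the region $\{M_F\ge l_0/\alpha\}$. A \emph{Bernstein function} is a nonnegative function on $(0,\infty)$ whose derivative is completely monotone. Write $\psi'_\infty=\sup\psi'$. This is infinite for $\psi_N$, and for $\psi_G,\psi_P,\psi_E$ with $c\ge0$.

\begin{theorem}\label{th:mix}
\begin{enumerate}
\item[(a)] If $\Pc(u)\le\alpha<1$, there is a probability measure $F$ on $[0,\lmax)$ such that $M_F(u(v),v)\ge l_0/\alpha$ for every $v>0$ with $u(v)<\psi'_\infty v$.
\item[(b)] The identity $\Pc(\{M_F\ge l_0/\alpha\})=\alpha$ holds for all $l_0\ge1$, all $\alpha\in(0,1)$ and all probability measures $F$ on $(0,\lmax)$ if and only if $\psi^{-1}$ is a Bernstein function.
\item[(c)] Each of $\psi_N,\psi_{G,c},\psi_{P,c},\psi_{E,c}$ and $\psi_{B,g,h}$ has a Bernstein inverse, for all values of the parameters.
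\end{enumerate}
\end{theorem}

Part (a) says that every valid boundary lies above a mixture boundary of the same level. Parts (b) and (c) show that the one-sided beta-binomial, gamma-Poisson and gamma-exponential mixtures of HRMS are unimprovable in the sense of their Section 3.6. This may be surprising, since a Poisson or exponential random walk overshoots the boundary. The extremal process instead increases $S$ continuously and lets $V$ jump. Exchanging the two coordinates in this way is related to the reciprocity of exponential families in \citet{LM}.

Unimprovability can fail. Bernstein functions are analytic, so if $\psi$ is not analytic on $(0,\lmax)$, then some mixture boundary is strictly conservative for the entire class.

\section{Applications}\label{sec:app}

\subsection{An empirical-Bernstein confidence sequence}

Let $X_t\in[0,1]$, let $\widehat X_t\in[0,1]$ be predictable, and put $\widehat V_t=1\vee\sum_{i\le t}(X_i-\widehat X_i)^2$. The proof of Theorem 4 of HRMS shows that $\pm\sum_{i\le t}(X_i-\E_{i-1}X_i)$ are sub-exponential with scale $1$ and variance process $\sum_{i\le t}(X_i-\widehat X_i)^2$. Since $\psi_{E,1}\le\psi_{G,1}$, Corollary~\ref{th:examples}(a) gives the following 95\% confidence sequence for $t^{-1}\sum_{i\le t}\E_{i-1}X_i$:
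\[
\bar X_t\pm\frac{1.7\sqrt{\widehat V_t\bigl(\log\log(e\widehat V_t)+3.27\bigr)}+1.445\log\log(e\widehat V_t)+4.73}{t}.
\]
The closed form in HRMS has numerator $1.7\sqrt{\widehat V_t(\log\log(2\widehat V_t)+3.8)}+3.4\log\log(2\widehat V_t)+13$. Ours is smaller for every $\widehat V_t$, and its lower-order term is less than half as large.

\subsection{Matrix iterated logarithm bounds}

Let $(Y_t)$ be a martingale of symmetric $d\times d$ matrices with $Y_0=0$, whose increments have largest eigenvalue at most $3c$. Put $S_t=\gamma_{\max}(Y_t)$ and $V_t=\gamma_{\max}(\sum_{i\le t}\E_{i-1}(Y_i-Y_{i-1})^2)$, where $\gamma_{\max}$ is the largest eigenvalue. This pair is sub-gamma with scale $c$ and $l_0=d$ (HRMS, Section 4.3), so Corollary~\ref{th:examples} applies at all times. Moreover, for each $\epsilon>0$, almost surely on $\{V_t\to\infty\}$,
\[
\gamma_{\max}(Y_t)<\sqrt{2V_t\bigl(\log\log V_t+(\tfrac32+\epsilon)\log\log\log V_t\bigr)}\quad\text{for all large }t .
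\]
To see this, take $\ell$ from Corollary~\ref{th:examples}(b) with $\epsilon/2$ in place of $\epsilon$. Then $u_\ell$ is eventually below the displayed curve, and the probability of crossing it with $V_t\ge v_0$ tends to zero as $v_0\to\infty$.

\section{Summary and future work}

Time-uniformity does not require larger Bernstein constants. Its cost is the additive term $J$, and that cost cannot be avoided. Three limitations remain.

First, when $e^{-\ell(m)}$ and $J$ are comparable, our explicit bounds determine $\Pc(u_\ell)$ only up to a universal factor, which we have not optimized. The exact value is then the linear program of Lemma~\ref{th:cap}. Second, the explicit lower bounds are for the sub-gamma class, and we do not give an analogue of Theorem~\ref{th:wiener} for general $\psi$. Third, all our lower bounds concern the full class in the definition of a uniform boundary, where $V_t$ need only be adapted. Narrower models, such as i.i.d.\ observations, may admit smaller boundaries.

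\appendix
\section{Proofs of main results}\label{sec:proofs}

Throughout, $\varphi$ is the standard normal density. We often use that $b\varphi(b)$ decreases on $[1,\infty)$. The letter $C$ denotes universal constants, which may change from line to line.

\subsection{Proof of Lemma~\ref{th:cap}}

Let $\tau$ be the first time $t\ge1$ that a sub-$\psi$ pair enters $R$, and let $\nu$ be the law of $(S_\tau,V_\tau)$ restricted to $\{\tau<\infty\}$. Optional stopping for nonnegative supermartingales shows that $\nu/l_0$ is feasible. Hence $\Pc(R)\le l_0\capa(R)$.

Conversely, let $0<p<\min\{1,l_0\capa(R)\}$. By restricting and rescaling a feasible measure, we obtain $\epsilon>0$, $\bar s>0$ and a measure $\nu$ of mass $p$ on $R\cap\{s\le\bar s\}$, with $\int E_\lambda d\nu\le(1-\epsilon)l_0$ for all $\lambda$. Choose $\lambda_1>0$ with $pe^{\lambda_1\bar s}<1$, and then $N$ with $e^{-\lambda_1N}\le\min\{\epsilon,1-pe^{\lambda_1\bar s}\}$. Let $(S_1,V_1)$ have law $\nu+(1-p)\delta_{(-N,0)}$, and keep the pair constant afterwards.

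For $\lambda\ge\lambda_1$, the mean of $E_\lambda(S_1,V_1)$ is at most $(1-\epsilon)l_0+\epsilon\le l_0$. For $\lambda\le\lambda_1$, it is at most $pe^{\lambda\bar s}+(1-p)e^{-\lambda N}$. This function is convex and at most one at $\lambda=0$ and $\lambda=\lambda_1$, so it is at most one in between. Thus the process equal to $l_0$ at time zero and to $E_\lambda(S_1,V_1)$ afterwards is a supermartingale. The pair is therefore $l_0$-sub-$\psi$, and it enters $R$ with probability at least $p$.

Finally, if $\mu$ is feasible and $M_F\ge1$ on $R$, then $|\mu|\le\int M_F\,d\mu\le|F|$ by Tonelli's theorem. \qed

\subsection{Coordinates for the sub-gamma case}

The map \eqref{eq:theta} is a decreasing bijection from $(0,\infty)$ onto $\Theta$, where $\Theta=\R$ if $c=0$ and $\Theta=(0,\infty)$ if $c>0$. Its derivative is $-1/(z\sqrt{1+cz})$. If $\xi=\theta(z)$, then $1/z=X(\xi)$, where $X(\xi)=e^\xi$ if $c=0$ and $X(\xi)=\frac c2(\cosh\xi-1)$ if $c>0$. The function $X$ is increasing and convex, and $\kappa=X''/X'$ equals $1$ or $\coth\xi$ respectively.

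We label the parameter $\lambda=z/(1+cz)$ by $\xi=\theta(z)$. We label a point $(s,v)$ with $s,v>0$ by $(\theta,b)$, where $s=b\sqrt v+cb^2/2$ and $\theta=\theta(z_0)$ with $z_0=b/\sqrt v$. Since $\psi_{G,c}(\lambda)=z^2/(2(1+cz))$,
\[
\lambda s-\psi_{G,c}(\lambda)v=\frac{b^2}2\left(1-\frac{(1-z/z_0)^2}{1+cz}\right).
\]
Equivalently,
\begin{equation}\label{eq:kernel}
E_\lambda(s,v)=\frac{\varphi(bY)}{\varphi(b)},\qquad Y=Y(\theta,\xi)=\frac{X(\xi)-X(\theta)}{X'(\xi)} .
\end{equation}
In particular, a point mass of size $e^{-b^2/2}$ at $(\theta,b)$ is feasible.

With $t=|\xi-\theta|$, we have
\begin{equation}\label{eq:Y}
|Y|\ge t\quad\text{if }\xi\le\theta,\qquad
\max\{\tanh(t/2),\ t-\kappa(\theta)t^2/2\}\le Y\le t\quad\text{if }\xi\ge\theta .
\end{equation}
The comparisons with $t$ follow from convexity of $X$. For $\xi>\theta$ we have $Y=\sinh t-\kappa(\xi)(\cosh t-1)$ and $\kappa(\xi)\le\coth t$, which gives $Y\ge\tanh(t/2)$. The remaining bound follows by integrating $X'(w)/X'(\xi)=\exp(-\int_w^\xi\kappa)\ge1-\kappa(\theta)(\xi-w)$ over $w\in[\theta,\xi]$.

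For fixed $\theta$, the map $\xi\mapsto Y$ is an increasing bijection from $\Theta$ onto $(-\infty,1)$. Its inverse is $e^\xi=e^\theta/(1-Y)$ if $c=0$, and $e^\xi=(\cosh\theta+\sqrt{\sinh^2\theta+Y^2})/(1-Y)$ if $c>0$. Differentiating gives, in both cases,
\[
\frac{d\xi}{dY}=q_\theta(Y)=\frac1{\rho\,(\rho-\kappa(\theta)Y)},\qquad
\rho=\sqrt{1+(\kappa(\theta)^2-1)Y^2}.
\]
For $y\ge0$ put $p_\theta(y)=q_\theta(-y)\in(0,1]$. This function is nonincreasing in $y$ and nondecreasing in $\theta$. For $0\le y<1$,
\begin{equation}\label{eq:pq}
q_\theta(y)+p_\theta(y)=\frac2{1-y^2}\ge2 .
\end{equation}
Define
\[
A(b,\theta)=\int_{\xi<\theta}b\varphi(bY(\theta,\xi))\,d\xi
=\int_0^\infty b\varphi(by)p_\theta(y)\,dy
=\int_0^\infty\varphi(w)p_\theta(w/b)\,dw\le\tfrac12 .
\]
The last two expressions show that $A$ is nondecreasing in $b$ and in $\theta$, and that $A/b$ is nonincreasing in $b$.

The next lemma says that the mixing density may be cut off on either side, provided that an atom is left at the cut.

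\begin{lemma}\label{th:ends}
Let $\xi_1\le\theta\le\xi_2$ lie in $\Theta$ and let $b>0$. Put $k(\xi)=e^{-b^2Y(\theta,\xi)^2/2}$ and $B=1-A(b,\theta)$. Then
\begin{align}
\frac b{\sqrt{2\pi}}\int_{\xi_1}^\theta k(\xi)\,d\xi+A(b,\xi_1)\,k(\xi_1)&\ge A(b,\theta),\label{eq:left}\\
\frac b{\sqrt{2\pi}}\int_\theta^{\xi_2}k(\xi)\,d\xi+B\,k(\xi_2)&\ge B.\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
For $\xi<\xi_1$, monotonicity of $X'$ gives $|Y(\theta,\xi)|\ge|Y(\theta,\xi_1)|+|Y(\xi_1,\xi)|$. Hence $k(\xi)\le k(\xi_1)e^{-b^2Y(\xi_1,\xi)^2/2}$. Integrating over $\xi<\xi_1$ proves \eqref{eq:left}.

Write $p=p_\theta$. By \eqref{eq:pq}, inequality \eqref{eq:right} follows if
\[
H(y)=\int_0^yb\varphi(bw)(2-p(w))\,dw-B\bigl(1-e^{-b^2y^2/2}\bigr)
\]
is nonnegative for $y\ge0$. We have $H(0)=H(\infty)=0$ and
\[
H'(y)=by\varphi(by)\left[\frac{2-p(y)}y-\sqrt{2\pi}\,Bb\right].
\]
It is therefore enough to show that $(2-p(y))/y$ is decreasing, that is, $p-yp'<2$. Let $f=1/p=\rho^2+\kappa(\theta)y\rho$. Since $y(\rho^2)'=2(\rho^2-1)$ and $y\rho'\le\rho$, we have $yf'\le2(f-1)$. Thus $p-yp'\le3p-2p^2<2$.
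\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:pfmain}

Assume $J<\infty$. We first replace the boundary by a lower one that moves monotonically in both coordinates. Put $b(v)=\sqrt{2\ell(v)}$ and $b_0=b(m)\ge1$, and for $v\ge m$ let
\[
\zeta(v)=\inf_{m\le w\le v}\frac{b(w)}{\sqrt w},\qquad
\beta(v)=\zeta(v)\sqrt v,\qquad
\vartheta(v)=\theta(\zeta(v)).
\]
Then $\beta(m)=b_0$ and $\beta\le b$. The function $\beta(v)=\inf_{m\le w\le v}b(w)\sqrt{v/w}$ is nondecreasing: as $v$ grows the existing terms increase, and each new term is at least the earlier value of $b$. The nondecreasing functions $\log\beta$ and $-\log\zeta$ sum to $\frac12\log v$, so both are locally Lipschitz, and
\[
d\vartheta=\frac1{\sqrt{1+c\zeta}}\left(\frac{dv}{2v}-\frac{d\beta}\beta\right)\ge0.
\]
If $b$ is continuous at $v$ and $\beta(v)<b(v)$, then $\zeta$ is constant near $v$. Hence $\beta=b$ for $d\vartheta$-almost every $v$. With $I=\int_m^\infty\beta\varphi(\beta)\,d\vartheta$, we obtain
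\begin{equation}\label{eq:IJ}
I\le J=\int_m^\infty\frac{b\varphi(b)}{\sqrt{1+cb/\sqrt v}}\frac{dv}{2v}
\le\int_m^\infty\frac{\beta\varphi(\beta)}{\sqrt{1+c\zeta}}\frac{dv}{2v}
\le I+\int_{b_0}^\infty\varphi\le I+\varphi(b_0).
\end{equation}
Also $\beta(v)\to\infty$, since otherwise $\vartheta(v)\to\infty$ and $I=\infty$.

Let $\Gamma$ be the measure on $[m,\infty)$ with $\Gamma([w,\infty))=e^{-\beta(w)^2/2}$, and let $A_0=A(b_0,\vartheta(m))$. Take $F$ to be the image, under $w\mapsto\xi=\vartheta(w)$, of
\[
\beta\varphi(\beta)\,d\vartheta+A_0e^{-b_0^2/2}\delta_m+(1-A_0)\Gamma .
\]
Its mass is $I+e^{-\ell(m)}\le J+e^{-\ell(m)}$.

Fix $v\ge m$, and now write $(\theta,b)=(\vartheta(v),\beta(v))$, with $k$ and $B$ as in Lemma~\ref{th:ends}. We claim that $\int k\,dF\ge e^{-b^2/2}$.

\emph{Times $w\le v$.} Here $\beta\varphi(\beta)\ge b\varphi(b)$. Since $A/b$ and $b\varphi(b)$ are nonincreasing in $b$, we also have $A_0e^{-b_0^2/2}\ge A(b,\vartheta(m))e^{-b^2/2}$. By \eqref{eq:left} with $\xi_1=\vartheta(m)$, these times contribute at least $A(b,\theta)e^{-b^2/2}$.

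\emph{Times $w>v$.} Here $\beta(w)\varphi(\beta(w))\ge b\,\Gamma([w,\infty))/\sqrt{2\pi}$, and $1-A_0\ge B$. By Tonelli's theorem and \eqref{eq:right}, these times contribute at least
\[
\int_{(v,\infty)}\left[\frac b{\sqrt{2\pi}}\int_\theta^{\vartheta(w)}k(\xi)\,d\xi+B\,k(\vartheta(w))\right]\Gamma(dw)\ge Be^{-b^2/2}.
\]

The two contributions sum to at least $e^{-b^2/2}$, proving the claim. By \eqref{eq:kernel}, $M_F\ge1$ at the point $(\beta(v)\sqrt v+c\beta(v)^2/2,\,v)$. Since $M_F$ is nondecreasing in $s$ and nonincreasing in $v$, it follows that $M_F\ge1$ wherever $s\ge u_\ell(v)$, including for $v<m$. Lemma~\ref{th:cap} completes the proof. \qed

\subsection{Proofs of Corollaries~\ref{th:examples} and~\ref{th:general}}

For Corollary~\ref{th:examples}(a), substitute $x=\log(ev/m)$. Jensen's inequality for the density $(s-1)x^{-s}$ on $[1,\infty)$ gives
\[
\int_1^\infty\sqrt{a+s\log x}\;x^{-s}dx\le\frac{\sqrt{a+s/(s-1)}}{s-1}.
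\]
For (b), substitute $y=\log x\ge1$. Then $\ell\le(a+1)y$ and $e^{-\ell}dv/v=e^{-a}y^{-3/2-\epsilon}dy$. So the integral in \eqref{eq:main} is at most $e^{-a}\sqrt{a+1}/\epsilon$.

For Corollary~\ref{th:general}, note that $\psi'_\infty=\infty$, and let $Z=\sqrt{2\psi^\star}$ on $[0,\infty)$. At $x=\psi'(\lambda)$ we have $\psi^\star(x)=\lambda^2\int_0^1w\psi''(\lambda w)\,dw$. Hence $Z'(x)=\lambda/Z(x)$ is nonincreasing, and $Z$ is concave. Given $z>0$, choose $x=\psi'(\lambda)$ with $Z(x)=z$. Then, for all $y\ge0$,
\[
zZ(y)-z^2/2\le z^2/2+\lambda(y-x)=\lambda y-\psi(\lambda).
\]
Take $y=(\psi^\star)^{-1}(\ell(v)/v)$ and multiply by $v$. This shows that $E_\lambda$ on the stated boundary is at least the Gaussian exponential with parameter $z$ at the point $(\sqrt{2v\ell(v)},v)$. Now push the measure $F$ of Appendix~\ref{sec:pfmain}, for $c=0$, forward under $z\mapsto\lambda$, and apply Lemma~\ref{th:cap}. \qed

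\subsection{A packing lemma}

Both sub-gamma lower bounds come from the following construction of a feasible measure.

\begin{lemma}\label{th:pack}
Let $\Omega\subseteq\R$ be Borel, and let $(\theta_x,b_x)_{x\in\Omega}$ be a Borel family of points of $R$ with $b_x\ge b_0\ge2$ and $|\theta_x-x|\le1/b_x$. Suppose that $I_\Omega=\int_\Omega b_x\varphi(b_x)\,dx<\infty$. Let $\underline b_n=\inf\{b_x:x\in\Omega\cap[n,n+1)\}$ and $\Sigma=\sum_{n\in\mathbb Z}\varphi(\underline b_n)$, where empty cells contribute zero. Then
\[
\capa(R)\ge\frac{I_\Omega-C\Sigma/b_0}{\Lambda+I_\Omega}
\]
with $\Lambda=C$. If in addition $\theta_x=x$ and $\kappa(x)\le2b_0/K$ on $\Omega$, where $1\le K\le b_0$, one may take $\Lambda=1+C/K$.
\end{lemma}

\begin{proof}
Discard $x$ if $b_x>\underline b_n+1$ for some cell $[n,n+1)$ within distance $4$ of $x$. The discarded part of $I_\Omega$ is at most
\[
9\sum_n(\underline b_n+1)\varphi(\underline b_n+1)\le9(b_0+1)e^{-b_0}\Sigma\le C\Sigma/b_0 .
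\]
Let $\mu$ be the image of $b_x\varphi(b_x)\,dx$, on the retained set, under $x\mapsto(\theta_x,b_x)$. It suffices to show that $\mu/(\Lambda+I_\Omega)$ is feasible. For $\lambda=0$ this is clear. For $\lambda>0$ with label $\xi$, \eqref{eq:kernel} gives
\[
\int E_\lambda\,d\mu=\int b_x\varphi\bigl(b_xY(\theta_x,\xi)\bigr)\,dx ,
\]
where the integral is over retained $x$. We split it into two ranges.

\emph{The range $|x-\xi|>2$.} By \eqref{eq:Y}, $|Y|\ge\tau(x):=\tanh((|x-\xi|-1)/2)>2/5$. The inequality $e^y\le1+ye^y$ gives
\[
b\varphi(b\tau)\le b\varphi(b)+b^3\varphi(b\tau)\frac{1-\tau^2}2 .
\]
Since $|\tau'|=(1-\tau^2)/2$, this range contributes at most $I_\Omega+2\sup_{b\ge b_0}b^3\varphi(2b/5)\le I_\Omega+C/b_0$.

\emph{The range $|x-\xi|\le2$.} By the discarding rule, all retained $b_x$ in this range lie in one interval $[\underline b,\underline b+1]$, with $\underline b\ge b_0$. Put $w=\underline b|x-\xi|$. As $|\theta_x-\xi|\le3$, \eqref{eq:Y} gives $|Y|\ge|\theta_x-\xi|/4$, and so $b_x|Y|\ge(w-1)_+/4$. The contribution is therefore at most $C$.

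Under the additional hypotheses, \eqref{eq:Y} gives the stronger bound $b_x|Y|\ge\max\{w/4,\,w-w^2/K\}$. By the mean value theorem, $\varphi(b_xY)\le\varphi(w)+w^3\varphi(w/4)/K$. The contribution is then at most $(1+1/b_0)(1+C/K)$. Since $K\le b_0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

The term $e^{-\ell(m)}$ in \eqref{eq:lower} comes from a point mass at $(u_\ell(m),m)$. For the other term we use the notation of Appendix~\ref{sec:pfmain}. We may assume $b_0\ge2$, since otherwise that term is negative for $C\ge2$.

For $x\in(\vartheta(m),\vartheta(\infty))$, let $v_x$ be the first time at which $\vartheta$ equals $x$, and put $\theta_x=x$ and $b_x=\beta(v_x)$. Then $b_x$ is nondecreasing and $\int b_x\varphi(b_x)\,dx=I$. Since $\beta=b$ holds $d\vartheta$-almost everywhere, $(x,b_x)$ lies on the graph of $u_\ell$ for almost every $x$. Let $\Omega$ consist of those $x$ that lie on the graph in this sense and satisfy $x\ge\vartheta(m)+K/b_0$.

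On $\Omega$ we have $\kappa(x)\le2b_0/K$; for $c>0$ this uses $\coth x\le1+1/x$. Also $I-K\varphi(b_0)\le I_\Omega\le I$. The first two cells meeting $\Omega$ contribute at most $2\varphi(b_0)$ to $\Sigma$. Each later cell contributes at most the integral of $\varphi(b_x)$ over the preceding cell. So $\Sigma\le2\varphi(b_0)+I$. Lemma~\ref{th:pack}, inequality \eqref{eq:IJ} and Lemma~\ref{th:cap} now give \eqref{eq:lower}.

For (a), replace $\ell$ by $\ell\vee a$ on $[m,M]$ and by $\infty$ beyond $M$. This raises the boundary. The new integral $J$ is finite, and it diverges as $M\to\infty$. Indeed, either $\ell\to\infty$ and the tail of the integrand is unchanged, or $\ell$ is bounded and the integrand is of order $1/v$. So \eqref{eq:lower} with $K=\sqrt{2a}$ gives $\Pc(u_\ell)\ge1-C/\sqrt{2a}$. Let $a\to\infty$.

For (b), we may assume $J<\infty$. The first term in \eqref{eq:lower} suffices if $b_0<2C$ or $J\le8C^2e^{-\ell(m)}$. Otherwise take $K=2C$, so that the second term is at least $J/(4+4J)$.

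For (c), note that $b_0\to\infty$ and $J\to0$, and take $K=\min\{b_0,(Je^{\ell(m)})^{1/2}\}$. \qed

\subsection{Proof of Theorem~\ref{th:wiener}}

The function $G$ is the supremum of the functions $b\varphi(b)\mathbf 1\{|x-\theta|<1/b\}$ over points $(\theta,b)$ on the graph of $u$. It is therefore lower semicontinuous. Let $F$ have density $\sqrt{2\pi e}\,G$ on $\Theta$. At a point $(\theta,b)$ of the graph, \eqref{eq:Y} gives $0\le Y\le1/b$ for $\xi\in[\theta,\theta+1/b)$. Hence $M_F\ge\sqrt{2\pi e}\,\varphi(1)=1$ there, which proves the upper bound.

For the lower bound, let $b_0$ be a large universal constant. If some point of the graph has $b<b_0$, a point mass gives $\Pc(u)\ge e^{-b_0^2/2}$, and we are done. Otherwise, by Lindel\"of's theorem, $G$ is an increasing limit of suprema $G'$ over finite sets of points. Fix such a $G'$, let $\Omega=\{G'>0\}$, and let $(\theta_x,b_x)$ attain $G'(x)$. Then $I_\Omega=\int G'$.

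The interval belonging to a point that attains $\underline b_n$ has length $2/\underline b_n\le1$ and meets $[n,n+1)$. Hence $2\varphi(\underline b_n)\le\int_{n-1}^{n+2}G'$, and so $\Sigma\le\frac32I_\Omega$. For $b_0$ large enough, Lemma~\ref{th:pack} gives $\capa(\{s\ge u(v)\})\ge I_\Omega/(2C+2I_\Omega)$. Let $I_\Omega\uparrow W$ and apply Lemma~\ref{th:cap}. \qed

\subsection{Proof of Theorem~\ref{th:mix}}

We use the following standard facts \citep[Chapters 3--5]{SSV}.
\begin{itemize}
\item Bernstein functions are closed under nonnegative linear combinations, composition and finite pointwise limits.
\item A nonnegative $f$ is Bernstein if and only if $e^{-af}$ is completely monotone for every $a>0$.
\item A continuous $g$ is completely monotone if and only if $\sum_{j=0}^n(-1)^j\binom nj g(x+jr)\ge0$ for all $n\ge0$ and $x,r>0$.
\item If $f$ is Bernstein and $f(0_+)=0$, there is a subordinator $(T_s)$ with $\E e^{-xT_s}=e^{-sf(x)}$.
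\end{itemize}

\paragraph{Part (a).}
Let $R$ be the set of points $(u(v),v)$ in the statement. For each of them, $\lambda\mapsto E_\lambda$ extends continuously to the compact interval $[0,\lmax]$, with value zero at $\lmax$. Let $R_0\subseteq R$ be finite. Lemma~\ref{th:cap} gives $\capa(R_0)\le\alpha/l_0$, so every probability measure $\pi$ on $R_0$ satisfies $\max_\lambda\int E_\lambda\,d\pi\ge l_0/\alpha$.

By the minimax theorem, some probability measure $F$ on $[0,\lmax]$ has $M_F\ge l_0/\alpha$ on $R_0$. The set of such $F$ is weakly compact. By the finite intersection property, one $F$ works on all of $R$. Finally, moving any atom at $\lmax$ to $0$ only increases $M_F$.

\paragraph{Part (b), sufficiency.}
Lemma~\ref{th:cap} gives $\Pc\le\alpha$. For the reverse inequality, let $(T_s)$ be the subordinator associated with $\psi^{-1}$. Then $s\mapsto E_\lambda(s,T_s)$ is a martingale with mean one for each $\lambda$.

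Let $F'$ be the restriction of $F$ to a compact subinterval of $(0,\lmax)$. The martingale $M_{F'}(s,T_s)$ starts at $|F'|\le1$ and has no upward jumps. It tends to zero, because $T_s/s\to(\psi^{-1})'(0_+)=\infty$. Let $\sigma$ be the first time it reaches $l_0/\alpha$. Optional stopping and bounded convergence give $\Prob(\sigma<\infty)=|F'|\alpha/l_0$.

The law of $(\sigma,T_\sigma)$ restricted to $\{\sigma<\infty\}$ is feasible, again by optional stopping, and it is carried by $\{M_F\ge l_0/\alpha\}$. Let $|F'|\uparrow1$ and apply Lemma~\ref{th:cap}.

\paragraph{Part (b), necessity.}
Take $l_0=1$. After normalizing $F$, the hypothesis says that $\Pc(\{M_F\ge1\})=|F|$ whenever $0<|F|<1$. Fix $\lambda_*\in(0,\lmax)$ and put $\gamma=\psi(\lambda_*)/\lambda_*$. The function $\psi(\lambda)-\gamma\lambda$ is an increasing bijection from $[\lambda_*,\lmax)$ onto $[0,\infty)$. Call its inverse $f_\gamma$.

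Fix $a,x,r>0$ and $n\ge0$, and set
\[
\lambda_j=f_\gamma(x+jr),\qquad c_j=(-1)^j\binom nje^{-a\lambda_j},\qquad D=\sum_{j=0}^nc_jE_{\lambda_j}.
\]
On the line $s=a+\gamma v$ we have
\[
D=e^{-xv}(1-e^{-rv})^n\ge0,\qquad \sum_j|c_j|E_{\lambda_j}\le2^n,\qquad e^{-a\lambda_*}E_{\lambda_*}=1 .
\]
Suppose that $\sum_jc_j=-d<0$. For small $\epsilon>0$, define the nonnegative measures
\[
F=e^{-a\lambda_*}\delta_{\lambda_*}+\epsilon\sum_j|c_j|\delta_{\lambda_j},\qquad
F'=F+\epsilon\sum_jc_j\delta_{\lambda_j}.
\]
Then $|F|<1$ and $|F'|=|F|-\epsilon d$. On the line, $M_F\ge1$. At distance $\delta$ below it, $M_F\le e^{-\lambda_*\delta}+2^n\epsilon$. So the curve $\{M_F=1\}$ lies within $O(\epsilon)$ below the line, uniformly in $v$.

Below the line, $|\partial_sD|\le2^n\lambda_n$. Hence $D\ge-O(\epsilon)$ on the curve, and $M_{F'}=M_F+\epsilon D\ge1-O(\epsilon^2)$ there. By monotonicity in $s$, the same bound on $M_{F'}$ holds throughout $\{M_F\ge1\}$. Lemma~\ref{th:cap} now gives
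\[
\Pc(\{M_F\ge1\})\le\frac{|F|-\epsilon d}{1-O(\epsilon^2)}<|F|
\]
for small $\epsilon$, a contradiction.

Thus $\sum_jc_j\ge0$ for all $a,x,r,n$. So $e^{-af_\gamma}$ is completely monotone for every $a>0$, and $f_\gamma$ is Bernstein. As $\lambda_*\downarrow0$ we have $\gamma\downarrow0$ and $f_\gamma\to\psi^{-1}$ pointwise. Hence $\psi^{-1}$ is Bernstein.

\paragraph{Part (c).}
The function $\psi_N^{-1}(x)=\sqrt{2x}$ is Bernstein. In the other cases we may rescale so that $c=\pm1$ or $g+h=1$. Let
\[
f_P(y)=\log(1+y),\qquad f_E(y)=1-e^{-y},\qquad f_G(y)=\frac y{1+y},\qquad
f_B(y)=\log\frac{1-he^{-y}}g=\sum_{n\ge1}\frac{h^n}n(1-e^{-ny}).
\]
All four are Bernstein functions. For $\lambda\ge0$, the equation $\psi(\lambda)=x$ is equivalent to the following fixed-point equation:
\[
\begin{array}{ll@{\qquad\quad}ll}
\psi_{P,1}:&\lambda=f_P(x+\lambda),&\psi_{P,-1}:&\lambda=x+f_E(\lambda),\\[2pt]
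\psi_{E,1}:&\lambda=f_E(x+\lambda),&\psi_{E,-1}:&\lambda=x+f_P(\lambda),\\[2pt]
\psi_{G,1}:&\lambda=f_G(2x+\lambda),&\psi_{G,-1}:&\lambda=2x+f_G(\lambda),\\[2pt]
\psi_{B,g,h}:&\lambda=gx+h^{-1}f_B(ghx+g\lambda).
\end{array}
\]
Iterate the right-hand side, starting from $\lambda=0$. Each iterate is a Bernstein function of $x$. The iterates increase and are bounded by the unique fixed point $\psi^{-1}(x)$, so they converge to it. Hence $\psi^{-1}$ is Bernstein. \qed

\end{document}
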